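# Counting congruent cuspidal representations of reductive p-adic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over a non-archimedean local field of residue characteristic $p$, and let $\ell\neq p$ be a prime. We prove that the number of cuspidal $\ell$-adic representations congruent to a given one is at most the $\ell$-part of the inverse of its formal degree, and we determine the case of equality. This extends to every $G$ the numerical criterion of $\ell$-supercuspidality that Vignéras, Dat and Sécherre obtained for the inner forms of $\mathrm{GL}_n$. We show that the criterion in its original form fails for $\mathrm{SL}_2$, and we give a weighted form that holds for all $G$. The general proofs use no types and no hypothesis on $p$, on $\ell$ or on the characteristic of the field.

*Mathematics Subject Classification:* 22E50, 20C20.

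*Keywords:* modular representations, cuspidal representations, congruences mod $\ell$, formal degree.

## 1. Introduction and statement of the main results

**1.1.** Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$, and let $\ell\ne p$ be a prime. An integral irreducible cuspidal $\ell$-adic representation is *$\ell$-supercuspidal* if its reduction mod $\ell$ is irreducible and supercuspidal. Vignéras [V2, Prop. 2.3] found that for $\mathrm{GL}_n(F)$ this property can be detected by counting congruences. Dat [D1] treated division algebras, and Sécherre [S] treated all the groups $\mathrm{GL}_m(D)$.

The main theorem of [S] bounds the number $t$ of inertial classes congruent to that of $\pi$ by the $\ell$-part $c$ of $q^{n(\pi)}-1$, where $n(\pi)$ is the number of unramified characters fixing $\pi$. Equality holds exactly when $\pi$ is $\ell$-supercuspidal. Otherwise $tw$ equals $c-1$ or $c(\ell-1)/\ell$, for an invariant $w$ of $\pi$. Mínguez and Sécherre [MS2] used this to prove that the Jacquet–Langlands correspondence preserves congruences.

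These results rest on Bushnell–Kutzko types and on Green's parametrization. For other groups, supercuspidality has been related to types by Henniart–Vignéras [HV] and Fintzen [F], but we know of no counting criterion.

**1.2.** Let $G$ be the group of $F$-points of any connected reductive group, and let $G^0$ be the subgroup generated by its compact subgroups. Fix a discrete, torsion-free, cocompact subgroup $\Lambda$ of the maximal split central torus, and a group $G'$ with $G^0\Lambda\subset G'\subset G$. Put
$$\Gamma=G'/\Lambda,\qquad \tilde\Gamma=G/\Lambda .$$
The choice $\Gamma=\tilde\Gamma$ fixes the central character on $\Lambda$, as in [V2] and [D1]. Every irreducible representation of $G$ has an unramified twist trivial on $\Lambda$. The choice $\Gamma=G^0$ ignores unramified twists altogether.

Let $\mathrm{Cusp}(\Gamma)$ be the set of classes of irreducible cuspidal $\overline{\mathbf Q}_\ell$-representations of $\Gamma$. They are all integral. Two of them are *congruent* if they have the same reduction $\mathbf r_\ell$ mod $\ell$. Normalize the Haar measure so that open pro-$p$ subgroups have volume in $p^{\mathbf Z}$. The formal degree $d(\pi)$ is then a positive rational number. We put
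$$t(\pi)=\#\{\pi'\in\mathrm{Cusp}(\Gamma): \mathbf r_\ell(\pi')=\mathbf r_\ell(\pi)\},\qquad c(\pi)=\ell^{-v_\ell(d(\pi))}.$$
A subset $\mathcal B\subset\mathrm{Cusp}(\Gamma)$ is *closed* if it contains every $\pi'\in\mathrm{Cusp}(\Gamma)$ whose reduction shares a constituent with the reduction of a member of $\mathcal B$.

**Theorem 1.1.** *For every $\pi\in\mathrm{Cusp}(\Gamma)$ we have*
$$t(\pi)\le c(\pi).$$
*Equality holds if and only if $\pi$ is $\ell$-supercuspidal and its congruence class is closed.*

**Corollary 1.2.** *If all members of $\mathrm{Cusp}(\Gamma)$ have irreducible reduction, then $t(\pi)=c(\pi)$ if and only if $\pi$ is $\ell$-supercuspidal.*

The corollary applies to $\mathrm{GL}_n(F)$, and to $G^0$ for every inner form of $\mathrm{GL}_n(F)$. In 4.3 we explain how the main theorem of [S] is recovered from it.

**1.3.** The invariant $w$ also extends. Let $\varphi$ be the characteristic function of the set of compact elements of pro-order prime to $\ell$. Choose a vector $v$ of $\pi$ and a smooth linear form $v^\vee$ with $\langle v,v^\vee\rangle=1$, and put
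$$f_\pi(g)=d(\pi)\langle\pi(g^{-1})v,v^\vee\rangle,\qquad w(\pi)=c(\pi)\,\mathrm{tr}\,\pi(\varphi f_\pi).$$

**Theorem 1.3.** *Let $\pi\in\mathrm{Cusp}(\tilde\Gamma)$. Then $w(\pi)$ is a positive integer. Either $t(\pi)=c(\pi)$ and $w(\pi)=1$, or*
$$t(\pi)\,w(\pi)\le c(\pi)-1 .$$

The last bound is attained (Section 6).

**1.4.** One would like to remove the closedness condition from Theorem 1.1. This is impossible. In fact no condition on $t$, $c$ and $w$ can characterize $\ell$-supercuspidality for all groups.

**Proposition 1.4.** *Let $G=\mathrm{SL}_2(F)$ with $p$ odd, and let $\ell$ be an odd prime dividing $q+1$. There is an $\ell$-supercuspidal $\pi_1$ with $t(\pi_1)=1<c(\pi_1)$. For $F=\mathbf Q_5$ and $\ell=3$, there is also a $\pi_2$ which is not $\ell$-supercuspidal, and both have $(t,c,w)=(1,3,2)$.*

**1.5.** A criterion valid for every group is obtained by counting with weights over a whole closed set. Each $\pi$ lies in a smallest closed set. That set is finite, because reduction preserves depth [V1, II.5].

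**Theorem 1.5.** *Let $\mathcal B\subset \mathrm{Cusp}(\tilde\Gamma)$ be finite, and let $l(\mathcal B)$ be the number of distinct irreducible constituents of the reductions of its members. Then*
$$\sum_{\pi\in\mathcal B}\frac{w(\pi)}{c(\pi)}\le l(\mathcal B).$$
*Equality holds if and only if $\mathcal B$ is closed and all these constituents are supercuspidal.*

**1.6.** The model for the proofs is Brauer's theory of contributions [Br], which studies the inner product of characters of a finite group over its $\ell$-regular elements. Theorem 1.5 is modelled on Osima's theorem on block idempotents (see [N, Ch. 3]). We transport this inner product to $\Gamma$ through the Euler–Poincaré functions of Schneider and Stuhler [SS]. Reduction mod $\ell$ and the cocenter are also studied, for other purposes, by He [He].

The main difficulty is that the Euler–Poincaré pairing only sees elliptic elements, whereas the equality cases require a character to vanish on all $\ell$-singular elements. Proposition 3.7 closes this gap. It uses second adjointness over $\mathbf Z_\ell$ [DHKM] and an orbit count for $\ell$-th powers, a device familiar from Brauer's second main theorem and from work on the Bass conjecture.

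## Notation and conventions

All representations are smooth. We fix an isomorphism $\overline{\mathbf Q}_\ell\simeq\mathbf C$. The letter $\mathcal O$ denotes the ring of integers of a large enough finite extension of $\mathbf Q_\ell^{\mathrm{nr}}$. It is a henselian discrete valuation ring with residue field $\overline{\mathbf F}_\ell$.

We write $\mathcal H_R$ for the Hecke algebra of $\Gamma$ over $R$, $e_U$ for the idempotent of an open pro-$p$ subgroup $U$, and $\Theta_V$ for the character of $V$. A distribution is *integral* if it maps $\mathcal H_{\overline{\mathbf Z}_\ell}$ into $\overline{\mathbf Z}_\ell$. The multiplicity of $\rho$ in a modular representation $y$ is $[y:\rho]$, and $[\pi:\rho]$ means $[\mathbf r_\ell(\pi):\rho]$.

Parabolic induction and restriction are written $i_P$ and $r_P$. A representation of $\Gamma$ is *cuspidal* if its proper Jacquet modules vanish. An irreducible $\overline{\mathbf F}_\ell$-representation of $\Gamma$ is *supercuspidal* if it is not a subquotient of $i_P(\tau)|_{G'}$ for any proper $P$ and irreducible $\tau$.

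## 2. Background on cuspidal representations

**2.1.** Let $\pi\in\mathrm{Cusp}(\Gamma)$. Its coefficients have compact support. The function $f_\pi$ is an idempotent, $\pi\simeq\mathcal H_{\mathbf C}f_\pi$ is projective, and $\mathrm{tr}\,\pi'(f_\pi)=\delta_{\pi\pi'}$. The central idempotent attached to $\pi$ is $z_\pi=d(\pi)\Theta_\pi(g^{-1})$. For a finite set $\mathcal B$ we put $z_{\mathcal B}=\sum_{\pi\in\mathcal B}z_\pi$.

Only finitely many $\pi\in\mathrm{Cusp}(\Gamma)$ have nonzero vectors fixed by a given open subgroup. The distribution $\Theta_\pi$ is integral, and it is supported on the compact elements [De]. These facts are standard for $G$, and hold for $G'$ with the same proofs.

**2.2.** The group $\Gamma$ acts on the reduced building of $G$ with finitely many orbits of facets $\sigma$. The stabilizers $\Gamma_\sigma$ are compact and open. Let $\mathrm{sgn}_\sigma$ be the orientation character of $\Gamma_\sigma$.

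For $\nu\ge0$, let $U_\sigma=U_\sigma^{(\nu)}$ be the open normal pro-$p$ subgroup of $\Gamma_\sigma$ defined in [SS, I.2]. These groups shrink to $1$ as $\nu$ grows. A module $V$ over $\mathcal O\Gamma$ or $\mathbf C\Gamma$ has *level $\le\nu$* if it is generated by the $V^{U_\sigma}$. In that case it has a finite resolution ([SS, II.3], and [MeS, Thm. 2.4] for integral coefficients) with terms
$$C_i(V)=\bigoplus_{\sigma \bmod\Gamma,\ \dim\sigma=i}\mathrm{ind}_{\Gamma_\sigma}^{\Gamma}\big(V^{U_\sigma}\otimes\mathrm{sgn}_\sigma\big).\tag{2.1}$$

Every compact element $k$ lies in some $\Gamma_\sigma$. It factors uniquely as $k=us=su$, where $u$ has $\ell$-power order and $s$ has pro-order prime to $\ell$. The orders of the elements $u$ are bounded. We call $k$ *$\ell$-regular* if $u=1$, and *$\ell$-singular* otherwise.

The compact elements form an open and closed set. On $\Gamma_\sigma$, the function $\varphi$ is constant on the cosets of any open normal pro-$p$ subgroup. So $\varphi$ is locally constant and invariant under conjugation.

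**2.3.** Let $\mathcal R$ be the complexified Grothendieck group of complex representations of $\tilde\Gamma$ of finite length. Let $\mathcal R_{\rm ind}$ be the span of those induced from proper parabolic subgroups. We use four known results, valid in every characteristic.

**(A)** *The pairing $\mathrm{EP}(V,V')=\sum_i(-1)^i\dim\mathrm{Ext}^i_{\tilde\Gamma}(V,V')$ is positive semidefinite on $\mathcal R$, with radical $\mathcal R_{\rm ind}$.*

This follows from Arthur's formula, which Opdam and Solleveld [OS] prove by computing the groups $\mathrm{Ext}^i_G$ of tempered representations in terms of R-groups. To pass from $G$ to $\tilde\Gamma$, note that $H^*(G/G^0,\mathbf C)\to H^*(\Lambda,\mathbf C)$ is bijective. Hence the Hochschild–Serre spectral sequence degenerates, and $\mathrm{Ext}^*_G=\mathrm{Ext}^*_{\tilde\Gamma}\otimes H^*(\Lambda,\mathbf C)$.

The weight of an element $r$ of the R-group in the formula therefore becomes $\det(1-r\mid\mathfrak a_M/\mathfrak a_G)$. It is positive for regular $r$ and zero otherwise. The virtual characters of the R-group that vanish on the regular elements correspond to elements of $\mathcal R_{\rm ind}$ [Ar, §2]. Finally, $\mathcal R_{\rm ind}$ lies in the radical [SS, III.4], and tempered representations span $\mathcal R/\mathcal R_{\rm ind}$ by the Langlands classification.

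**(B)** *A test function on $\tilde\Gamma$ on which all irreducible characters vanish is annihilated by every invariant distribution.*

This is the density theorem [HL]. To deduce it from the statement for $G$, use unramified twists to reduce to a function supported on one coset of $G^0$, and lift that function to $G$.

**(C)** *There are rational numbers $a_P$, indexed by the proper standard parabolic subgroups, such that $1-\sum_Pa_P\,i_Pr_P$ annihilates $\mathcal R_{\rm ind}$.*

This is the combinatorial lemma of [BDK].

**(D)** *Over $\mathbf Z_\ell$ or $\mathcal O$, second adjointness holds and $i_P$ preserves finite generation. Every finitely generated module is admissible over the image of the Bernstein center, and this image is an algebra of finite type.*

See [DHKM, Thm. 1.2, Cor. 1.3 and 1.4].

**2.4.** The following proposition is an integral form of a known characterization of supercuspidality (see [D2], [HV]). We include a proof.

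**Proposition 2.1.** *An irreducible $\overline{\mathbf F}_\ell$-representation $\rho$ of $\Gamma$ is supercuspidal if and only if it is a quotient of a cuspidal projective $\mathcal O\Gamma$-module. In that case there is an admissible projective module $P_\rho$ such that $\dim\mathrm{Hom}(P_\rho,y)=[y:\rho]$ for all $y$ of finite length, and*
$$P_\rho\otimes\overline{\mathbf Q}_\ell=x_\rho:=\sum_{\pi\in\mathrm{Cusp}(\Gamma)}[\pi:\rho]\,\pi .$$

*Proof.* A cuspidal module has no nonzero map to $i_P(\tau)$ for $P$ proper. So the irreducible quotients of a cuspidal projective module are supercuspidal.

Conversely, let $\rho$ be supercuspidal. Choose $U$ with $\rho^U\ne0$, and let $z$ be the sum of the $z_\pi$ with $\pi^U\neq0$. We claim that $\rho$ is not a subquotient of $Y=(1-z)\mathcal H_{\mathcal O}e_U$.

Suppose it is. Then some irreducible representation $\tilde\rho$ of $G$ containing $\rho$ is a subquotient of $\tilde Y=\mathrm{Ind}_\Gamma^{\tilde\Gamma}Y$. This module is finitely generated and has no nonzero cuspidal submodule, so it embeds in $\bigoplus_{P\ne G} i_Pr_P\tilde Y$. Thus $\tilde\rho$ is a subquotient of some $V=i_P(W)$ with $W$ finitely generated.

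Let $\mathfrak m$ be the annihilator of $\tilde\rho$ in the Bernstein center of $G$. By (D) and the Artin–Rees lemma, $\tilde\rho^U$ is a subquotient of $V^U/\mathfrak m^nV^U$ for some $n$. This module has finite length over $\mathcal O$. It is therefore killed by an ideal $\mathfrak a$ of finite colength in the image of the Bernstein center of the Levi factor in $\mathrm{End}(W)$. Hence $\tilde\rho$ is a subquotient of $i_P(W/\mathfrak aW)$. But $W/\mathfrak aW$ is admissible and finitely generated, so it has finite length [V1, II.5.10]. This contradicts supercuspidality and proves the claim.

Now put $H=e_U\mathcal H_{\mathcal O}e_U$, $A=zH$, $A'=(1-z)H$, $J=H\cap A$ and $J'=H\cap A'$. The algebra $A=H/J'$ is finite over $\mathcal O$, and $A/J\simeq A'/J'$. By the claim, $\rho^U$ is a subquotient of neither $J'$ nor $A/J$. So it is an $A$-module, and a primitive idempotent $\varepsilon\in A$ attached to it kills $A/J$. This means that $\varepsilon\in J\subset H$.

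Since $JJ'=0$, the element $\varepsilon$ kills every simple $H$-module that is not an $A$-module. Hence $\dim\varepsilon y=[y:\rho]$ for all $y$. The module $P_\rho=\mathcal H_{\mathcal O}\varepsilon\subset z\mathcal H_{\mathcal O}e_U$ has the required properties. ∎

**Corollary 2.2.** *Let $\mathcal B\subset\mathrm{Cusp}(\Gamma)$ be finite. If $z_{\mathcal B}$ is integral, then $\mathcal B$ is closed and the constituents of the reductions of its members are supercuspidal.*

*Proof.* The idempotent $z_{\mathcal B}$ acts on all $\mathcal O\Gamma$-modules. It acts by $1$ on the constituents of $\mathbf r_\ell(\pi)$ for $\pi\in\mathcal B$, and by $0$ on those for $\pi\notin\mathcal B$. So $\mathcal B$ is closed. The former constituents are quotients of the cuspidal projective module $z_{\mathcal B}\mathcal H_{\mathcal O}e_U$ for $U$ small. ∎

## 3. The ℓ-regular pairing

**3.1.** Fix a level $\nu$, and put $\bar\Gamma_\sigma=\Gamma_\sigma/U_\sigma$. For invariant distributions $D$ and $D'$ on $\Gamma$, define
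$$[D,D']_\nu=\sum_{\sigma\bmod\Gamma}\frac{(-1)^{\dim\sigma}}{|\bar\Gamma_\sigma|}\sum_{g\in\bar\Gamma_\sigma}\mathrm{sgn}_\sigma(g)\,\overline{D(ge_{U_\sigma})}\,D'(ge_{U_\sigma}).\tag{3.1}$$
This form is hermitian, and multiplication by $\varphi$ is a self-adjoint idempotent for it. By (2.1), we have $[\Theta_V,\Theta_{V'}]_\nu=\mathrm{EP}(V,V')$ for representations of finite length and level $\le\nu$.

If $\pi\in\mathrm{Cusp}(\Gamma)$ has level $\le\nu$, its resolution (2.1) splits. Comparing Hattori–Stallings ranks gives
$$[\Theta_\pi,D]_\nu=D(f_\pi)\tag{3.2}$$
for every invariant $D$. For the Dirac distribution $\delta$ at $1$, this reads
$$d(\pi)=[\Theta_\pi,\delta]_\nu=\sum_{\sigma\bmod\Gamma}(-1)^{\dim\sigma}\frac{\dim\pi^{U_\sigma}}{\mathrm{vol}(\Gamma_\sigma)}.\tag{3.3}$$

For real linear combinations $x,y$ of members of $\mathrm{Cusp}(\Gamma)$, and for $\nu$ large, put
$$\langle x,y\rangle=[\Theta_x,\Theta_y]_\nu,\qquad\langle x,y\rangle_\ell=[\Theta_x,\varphi\Theta_y]_\nu .$$
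By (3.2), the set $\mathrm{Cusp}(\Gamma)$ is orthonormal for the first pairing, and
$$\langle\pi,\pi'\rangle_\ell=\mathrm{tr}\,\pi'(\varphi f_\pi).$$
So the second pairing is independent of $\nu$ and of the choice of $f_\pi$, and it is invariant under conjugation by $G$.

The formulas for $\langle\ ,\ \rangle_\ell$ and $d$ only involve the Brauer characters of the reductions of the spaces of $U_\sigma$-fixed vectors. For fixed $\nu$ they therefore extend to $\overline{\mathbf F}_\ell$-representations of finite length, compatibly with $\mathbf r_\ell$.

**Lemma 3.1.** *For $\pi,\pi'\in\mathrm{Cusp}(\Gamma)$, the number $c(\pi)\langle\pi,\pi'\rangle_\ell$ is an integer.*

*Proof.* For a character $\chi$ of a finite group, some $\ell$-power multiple of $\varphi\chi$ is a virtual character [Se, Ch. 16 and 18]. So (3.1) gives $\langle\pi,\pi'\rangle_\ell\in\mathbf Z[1/\ell]$.

On the other hand, choose $v$ in a stable lattice of $\pi$ and $v^\vee$ in the dual lattice. Then $c(\pi)\varphi f_\pi$ takes values in $\overline{\mathbf Z}_\ell$, so its trace on $\pi'$ lies in $\overline{\mathbf Z}_\ell$. ∎

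**Lemma 3.2.** *Let $x$ be a $\mathbf Z$-linear combination of members of $\mathrm{Cusp}(\Gamma)$ with $\Theta_x=\varphi\Theta_x$. Then $d(x)$ is $\ell$-integral, and $\langle x,y\rangle_\ell\in\mathbf Z$ for every $\overline{\mathbf F}_\ell$-representation $y$ of finite length.*

*Proof.* The virtual character $x^{U_\sigma}$ of $\bar\Gamma_\sigma$ vanishes on the $\ell$-singular elements. It is therefore a $\mathbf Z$-combination of projective characters [Se, Ch. 16]. Its degree is divisible by the $\ell$-part of $|\bar\Gamma_\sigma|$, and it pairs integrally with Brauer characters. Now apply (3.3) and (3.1). ∎

**Lemma 3.3.** *Let $\rho$ be supercuspidal. Then $\Theta_{x_\rho}=\varphi\Theta_{x_\rho}$. For $\nu$ large we have $\langle x_\rho,y\rangle_\ell=[y:\rho]$ for all $y$ of finite length.*

*Proof.* If $U$ is an open normal pro-$p$ subgroup of $\Gamma_\sigma$, then $P_\rho^U$ is projective over $\mathcal O[\Gamma_\sigma/U]$. So its character vanishes on $\ell$-singular elements. With 2.1, this gives the first assertion. It also shows that (2.1) is a projective resolution of $P_\rho$. Applying $\mathrm{Hom}(-,y)$ and taking Euler characteristics gives the second. ∎

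**3.2.** The next two lemmas show that Jacquet functors do not mix $\ell$-regular and $\ell$-singular elements.

**Lemma 3.4.** *Let $k\in\Gamma$ be $\ell$-singular and normalize an open pro-$p$ subgroup $U$. Let $\varepsilon\in e_U\mathcal H_{\mathbf Z_\ell}e_U$ be an idempotent commuting with $k$. If $D$ is an integral invariant distribution with $D=\varphi D$, then $D(k\varepsilon)=0$.*

*Proof.* Write $k=us$ as in 2.2, and put $h=s\varepsilon$. Then $h$ commutes with $u$. The order of $s$ modulo $U$ is prime to $\ell$, so $h^N=h$ for infinitely many powers $N=\ell^n$.

Fix $j\geq0$. Choose such an $N$ for which $\ell^{n-j}$ is a multiple of the order of every $\ell$-element of $\Gamma$. Let $Y$ be the support of $h$. Consider the compact set of tuples $(g_1,\dots,g_N)\in Y^N$ that have period $\ell^j$ and whose entries commute with $u$. For such a tuple,
$$ug_1\cdots g_N=u\,g^{\ell^{n-j}},\qquad g=g_1\cdots g_{\ell^j}.$$
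This element is either non-compact or has $\ell$-part $u\neq1$. So it lies outside the support of $\varphi$. By compactness there is an open subgroup $U'\subset U$, normalized by $u$, such that $\varphi$ vanishes on $ug_1U'\cdots g_NU'$ for all these tuples.

Write $h=\sum h_\alpha$, where $h_\alpha$ is the restriction of $h$ to the coset $\alpha\in Y/U'$. Then
$$D(k\varepsilon)=D(uh^N)=\sum_{\alpha_1,\dots,\alpha_N}D(u\,h_{\alpha_1}\cdots h_{\alpha_N}).$$
The terms lie in $\overline{\mathbf Z}_\ell$. Since $D$ is a trace, they are invariant under the permutation
$$\gamma:(\alpha_1,\dots,\alpha_N)\mapsto(u^{-1}\alpha_Nu,\alpha_1,\dots,\alpha_{N-1}).$$
The power $\gamma^N$ is conjugation by $u^{-1}$, so $\gamma$ has $\ell$-power order. The orbits with more than $\ell^j$ elements contribute a multiple of $\ell^{j+1}$.

Any other tuple is fixed by $\gamma^{\ell^j}$ and by $\gamma^N$. So it has period $\ell^j$, and each $\alpha_i$ is stable under conjugation by $u$. The $\ell$-group $\langle u\rangle$ has a fixed point on each set $\alpha_i/U''$, for $U''\subset U'$ open and normalized by $u$, because this set has $p$-power cardinality. By compactness, $\alpha_i$ contains an element commuting with $u$. The corresponding term then vanishes, by the choice of $U'$.

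Thus $D(k\varepsilon)$ is divisible by $\ell^{j+1}$ for every $j$. ∎

**Lemma 3.5.** *Let $P=MN$ be a parabolic subgroup of $G$, and let $U$ be an open pro-$p$ subgroup with an Iwahori decomposition relative to $(P,M)$. There is an idempotent $\varepsilon$ in $H=e_U\mathcal H_{\mathbf Z_\ell}(G)e_U$ with the following properties. It commutes with the normalizer of $U$ in $M$, and $\varepsilon V\to(V_N)^{U\cap M}$ is bijective for every $\mathbf Z_\ell G$-module $V$.*

*Proof.* This is Bernstein's stabilization theorem, and we recall how it follows from (D). Choose $a$ in the center of $M$, strictly positive for $P$ and $U$, and put $T=e_Uae_U$. The projection $j_V:V^U\to(V_N)^{U\cap M}$ satisfies $j_VT=aj_V$, and its kernel is $\bigcup_n\ker T^n$. Every element of the target is moved into the image of $j_V$ by a large power of $a$.

By second adjointness, the functor $V\mapsto(V_N)^{U\cap M}$ is representable. Applying the last remark to the universal element shows that one power of $a$ works for all elements. Hence $j_V$ is surjective.

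Taking $V^U=H$ gives $T^m\in T^{m+1}H$ for $m$ large. The same argument for the opposite parabolic subgroup, followed by the involution $g\mapsto g^{-1}$, gives $T^m\in HT^{m+1}$.

So every $H$-module is the direct sum of the image and the kernel of $T^m$. For the module $H$, these two right ideals are $\varepsilon H$ and $(1-\varepsilon)H$ for a unique idempotent $\varepsilon$. It is fixed by every automorphism of $H$ that fixes $T$, and $\varepsilon V=T^mV^U$ is a complement to $\ker j_V$. ∎

**3.3.** We can now prove the positivity statement on which all the theorems rest.

**Lemma 3.6.** *Suppose $\Gamma=\tilde\Gamma$, and let $D$ be an invariant distribution. Then $[D,D]_\nu\ge0$. If $[D,D]_\nu=0$ for all large $\nu$, then $D(f)=0$ for every test function $f$ on which the characters of $\mathcal R_{\rm ind}$ vanish.*

*Proof.* Let $\mathcal F$ be the finite-dimensional space spanned by the functions $ge_{U_\sigma}$ occurring in (3.1). For the second assertion, take $\nu$ so large that $f$ is bi-invariant under some $U_\sigma$, and add $f$ to $\mathcal F$.

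By (B) and linear algebra, $D$ agrees on $\mathcal F$ with $\Theta_y$ for some $y\in\mathcal R$. The characters of irreducible representations that do not have level $\le\nu$ vanish on $\mathcal F$, so we may discard them from $y$. Then $[D,D]_\nu=\mathrm{EP}(y,y)$, and both assertions follow from (A). ∎

**Proposition 3.7.** *Let $x$ be a $G$-invariant real linear combination of members of $\mathrm{Cusp}(\Gamma)$.*

1. *We have $0\le\langle x,x\rangle_\ell\le\langle x,x\rangle$.*
2. *If $d(x)\ne0$, then $\langle x,x\rangle_\ell>0$.*
3. *If $\langle x,x\rangle_\ell=\langle x,x\rangle$, then $\Theta_x=\varphi\Theta_x$.*

*Proof.* Induction to $\tilde\Gamma$ preserves Hattori–Stallings ranks. The character of the induced of $x$ restricts to $(\tilde\Gamma:\Gamma)\Theta_x$ on $\Gamma$. By (3.2), induction therefore preserves $d(x)$ and multiplies both norms by $(\tilde\Gamma:\Gamma)$. So we may assume that $\Gamma=\tilde\Gamma$.

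Put $D=(1-\varphi)\Theta_x$. For large $\nu$,
$$\langle x,x\rangle_\ell=[\varphi\Theta_x,\varphi\Theta_x]_\nu,\qquad\langle x,x\rangle-\langle x,x\rangle_\ell=[D,D]_\nu .$$
So (1) follows from Lemma 3.6. Since $d(x)=[\varphi\Theta_x,\delta]_\nu$, assertion (2) follows from the Cauchy–Schwarz inequality.

For (3), it suffices by 2.1 to show that $\Theta_x(f)=0$ when $f$ is supported on $\ell$-singular elements. Let $P=MN$ be a proper standard parabolic subgroup. The constant term $f_P$ is a test function on $M/\Lambda$ such that $\Theta_{i_PW}(f)=\Theta_W(f_P)$.

Compact subgroups of $N$ are pro-$p$. Hence, if $mn$ is $\ell$-singular with $m\in M/\Lambda$ and $n\in N$, so is $m$. This shows that $f_P$ is supported on $\ell$-singular elements.

Each compact element of $M/\Lambda$ stabilizes a facet $\sigma$ in the apartment of a maximal split torus of $M$. The groups $U_\sigma^{(\nu)}$ then have an Iwahori decomposition relative to $(P,M)$ [SS, I.2]. So $f_P$ is a linear combination of functions $ke_{U\cap M}$, where $U$ is as in Lemma 3.5 and $k\in M/\Lambda$ is $\ell$-singular and normalizes $U$.

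Replace each $ke_{U\cap M}$ by $k\varepsilon$, where $\varepsilon$ is the idempotent of Lemma 3.5 pushed forward to $\tilde\Gamma$. We obtain a test function $f^P$ on $\tilde\Gamma$ such that
$$\Theta_V(f^P)=\Theta_{r_PV}(f_P)=\Theta_{i_Pr_PV}(f)\qquad(V\in\mathcal R).$$
We have $\Theta_x(f^P)=0$ because $x$ is cuspidal. We also have $(\varphi\Theta_x)(f^P)=0$, by Lemma 3.4 applied to the distributions $\varphi\Theta_\pi$. Hence $D(f^P)=0$.

By (C), the characters of $\mathcal R_{\rm ind}$ vanish on $f'=f-\sum a_Pf^P$. Since $[D,D]_\nu=0$ for large $\nu$, Lemma 3.6 gives
$$\Theta_x(f)=D(f)=D(f')=0.\qquad∎$$

## 4. Counting

### 4.1. Proof of Theorem 1.1

Let $\mathcal C_1$ be the congruence class of $\pi$. It is finite, because $\dim\pi^U$ only depends on $\mathbf r_\ell(\pi)$ for $U$ pro-$p$. By (3.3), its members all have the same formal degree. Write $t=t(\pi)$ and $c=c(\pi)$.

Let $\mathcal C_1,\dots,\mathcal C_b$ be the distinct $G$-conjugates of $\mathcal C_1$, and let $\mathcal B$ be their union. Choose $\pi_j\in\mathcal C_j$. Let $x_j$ be the sum of the members of $\mathcal C_j$, and put $x=\sum_j x_j$. Then $x$ is $G$-invariant, and
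$$\langle x,x\rangle=bt,\qquad\langle x,x\rangle_\ell=\frac{bt^2w'}{c},\qquad\text{where } w'=c\sum_j\langle\pi,\pi_j\rangle_\ell .$$
By Lemma 3.1, $w'$ is an integer. Since $d(x)>0$, Proposition 3.7 gives
$$w'\ge1,\qquad tw'\le c.\tag{4.1}$$
This proves the inequality.

Suppose that $t=c$. Then $w'=1$ and $\langle x,x\rangle_\ell=\langle x,x\rangle$. By Proposition 3.7(3),
$$\Theta_x=\varphi\Theta_x=c\sum_j\varphi\Theta_{\pi_j}.$$
As $c\,d(\pi)$ is an $\ell$-adic unit, $z_{\mathcal B}$ is integral. By Corollary 2.2, the set $\mathcal B$ is closed and the constituents $\rho$ of the reductions of its members are supercuspidal. Let $l$ be their number.

The elements $x_\rho=\sum_j[\pi_j:\rho]x_j$ are linearly independent by Lemma 3.3, so $l\le b$. The same lemma gives
$$l=\sum_\rho\langle x_\rho,\rho\rangle_\ell=\sum_{\pi'\in\mathcal B}\langle\pi',\pi'\rangle_\ell=b\cdot c\,\langle\pi,\pi\rangle_\ell .$$
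This is a multiple of $b$, so $l=b$. Hence $x_1$ is a linear combination of the $x_\rho$, and $\Theta_{x_1}=\varphi\Theta_{x_1}=c\,\varphi\Theta_\pi$. Thus $z_{\mathcal C_1}$ is integral, and $\mathcal C_1$ is closed.

Now let $\rho$ and $\rho'$ be constituents of $\mathbf r_\ell(\pi)$. We have $x_\rho=[\pi:\rho]\,x_1$, so
$$[\pi:\rho]\,\langle x_1,\rho'\rangle_\ell=\delta_{\rho\rho'}.$$
Both factors are integers, by Lemma 3.2. Taking $\rho=\rho'$ shows that $[\pi:\rho']=\langle x_1,\rho'\rangle_\ell=1$. The case $\rho\ne\rho'$ is then impossible. So $\mathbf r_\ell(\pi)$ is irreducible, and $\pi$ is $\ell$-supercuspidal.

Conversely, suppose that $\rho=\mathbf r_\ell(\pi)$ is irreducible and supercuspidal, and that $\mathcal C_1$ is closed. Then $x_\rho=x_1$. By Lemmas 3.3 and 3.2, the number $d(x_1)=t\,d(\pi)$ is $\ell$-integral. So $c$ divides $t$, and $t=c$ by (4.1). ∎

Corollary 1.2 follows, since its hypothesis makes every congruence class closed.

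### 4.2. Proof of Theorem 1.3

When $\Gamma=\tilde\Gamma$, we have $b=1$ and $w'=w(\pi)$. By (4.1), it remains to show that $tw'=c$ implies $t=c$.

If $tw'=c$, then $\langle x,x\rangle_\ell=\langle x,x\rangle$. So $\Theta_x=\varphi\Theta_x$ by Proposition 3.7(3), and $t\,d(\pi)$ is $\ell$-integral by Lemma 3.2. Hence $c$ divides $t$, and $t=c$. ∎

### 4.3. Link with the formulations of Vignéras and Sécherre

Let $K\subset\Gamma$ be a compact open subgroup with an open normal pro-$p$ subgroup $K_1$. Suppose that $\pi=\mathrm{ind}_K^\Gamma\tau$ is irreducible and cuspidal, with $\pi^{K_1}=\tau$. We may take $f_\pi$ to be supported on $K$. This gives
$$d(\pi)=\frac{\dim\tau}{\mathrm{vol}(K)},\qquad\langle\pi,\pi\rangle_\ell=\frac1{|K/K_1|}\sum_{g\in K/K_1}\varphi(g)\,|\mathrm{tr}\,\tau(g)|^2.\tag{4.2}$$

Take $G=\mathrm{GL}_r(E)$, where $E$ is a local field with residue field $\mathbf F_Q$, and take $\Lambda=\varpi_E^{\mathbf Z}$. Cuspidal representations of $G$ have irreducible reduction [V1, III], so Corollary 1.2 applies. It is then Vignéras's criterion.

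Let $\pi$ be of level zero, with Green parameter $\xi\in\mathbf F_{Q^r}^\times$, and let $\xi'$ be the $\ell$-regular part of $\xi$. Then $c(\pi)$ is the $\ell$-part of $Q^r-1$. The integer $t(\pi)$ counts the Galois orbits of elements of degree $r$ with $\ell$-regular part $\xi'$.

To compute $w(\pi)$, write $\tau=\pm R_T(\theta)$ as a Deligne–Lusztig character. We have
$$\varphi R_T(\theta)=c(\pi)^{-1}\sum_\eta R_T(\theta\eta),$$
where $\eta$ runs over the characters of $T$ of $\ell$-power order. The orthogonality relations and (4.2) give $w(\pi)=r/\deg\xi'$.

In [S, §3.1], type theory attaches a field $E$ and a parameter $\xi$, of some degree $r$, to any cuspidal representation $\tilde\rho$ of $\mathrm{GL}_m(D)$. The three invariants $t$, $c$, $w$ of $\tilde\rho$ are expressed there by exactly the formulas above. Through that dictionary, the main theorem of [S] is the special case $G=\mathrm{GL}_r(E)$ of Theorem 1.1.

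Corollary 1.2 also applies directly to $\Gamma=G^0$ for $G=\mathrm{GL}_m(D)$. Indeed, by [MS1, §3], a cuspidal representation of $G^0$ is induced from a maximal simple type $(J,\lambda)$, and the reduction $\bar\lambda$ is again such a type. The representation $\mathrm{ind}_J^{G^0}\bar\lambda$ is semisimple, being a summand of the restriction of an irreducible representation of $G$. Its endomorphisms are scalar, since only $J$ intertwines $\bar\lambda$ in $G^0$. So it is irreducible.

In the notation of [S], our constant for $G^0$ is the $\ell$-part of $q^{n(\tilde\rho)s(\tilde\rho)}-1$. When $s(\tilde\rho)>1$ it can exceed the constant of [S], and it bounds a larger set of representations.

## 5. Proof of Theorem 1.5

Here $\Gamma=\tilde\Gamma$. Put $l=l(\mathcal B)$, and consider the real symmetric matrix
$$M=\big(\langle\pi,\pi'\rangle_\ell\big)_{\pi,\pi'\in\mathcal B}.$$
Its trace is $\sum_{\mathcal B} w(\pi)/c(\pi)$. By Proposition 3.7(1), its eigenvalues lie in $[0,1]$. The pairing factors through $\mathbf r_\ell$, so the image of $M$ lies in the span of the $l$ vectors
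$$v_\rho=\sum_{\pi\in\mathcal B}[\pi:\rho]\,\pi .$$
Therefore $\mathrm{tr}\,M\le\mathrm{rk}\,M\le l$.

Suppose that $\mathcal B$ is closed and that all the $\rho$ are supercuspidal. Then $v_\rho=x_\rho$, and Lemma 3.3 gives $\mathrm{tr}\,M=\sum_\rho\langle x_\rho,\rho\rangle_\ell=l$.

Conversely, suppose that $\mathrm{tr}\,M=l$. Then $M$ is the orthogonal projection onto the span of the $v_\rho$, so $\langle v_\rho,v_\rho\rangle_\ell=\langle v_\rho,v_\rho\rangle$. By Proposition 3.7(3) we have $\Theta_{v_\rho}=\varphi\Theta_{v_\rho}$. By Lemma 3.2, the number $d(v_\rho)$ is $\ell$-integral.

We show that $Z=\sum_{\pi\in\mathcal B}d(\pi)\Theta_\pi$ is integral. It vanishes outside the compact elements. So it suffices to evaluate it on the functions $ge_U$, where $g\in\Gamma_\sigma$ and $U$ is an open normal pro-$p$ subgroup of $\Gamma_\sigma$.

If $g$ is $\ell$-regular, let $\beta_\rho$ be the Brauer character of $\rho^U$. Then
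$$Z(ge_U)=\sum_\rho d(v_\rho)\,\beta_\rho(g)\in\overline{\mathbf Z}_\ell .$$
If $g$ is $\ell$-singular, define $d(\rho)$ by (3.3) for a fixed large $\nu$. Then $d(\pi)=\sum_\rho[\pi:\rho]\,d(\rho)$, and so
$$Z(ge_U)=\sum_\rho d(\rho)\,\Theta_{v_\rho}(ge_U)=0 .$$
Thus $z_{\mathcal B}$ is integral, and Corollary 2.2 completes the proof. ∎

## 6. Proof of Proposition 1.4

Let $K=\mathrm{SL}_2(\mathcal O_F)$, and let $K_1$ be its first congruence subgroup. If $\tau$ is an irreducible cuspidal representation of $K/K_1$ over $\overline{\mathbf Q}_\ell$ or $\overline{\mathbf F}_\ell$, then $\mathrm{ind}_K^G\tau$ is irreducible and cuspidal, with $K_1$-invariants $\tau$. Every irreducible cuspidal representation with nonzero $K_1$-invariants arises in this way (see [HV]). Congruence and closedness can therefore be read in $\mathrm{SL}_2(\mathbf F_q)$.

Let $\ell^a$ be the $\ell$-part of $q+1$, and let $T$ be the nonsplit torus of $\mathrm{SL}_2(\mathbf F_q)$. The cuspidal characters are of two kinds [Bo]:

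- the characters $R(\theta)=R(\theta^{-1})$, of degree $q-1$, for the characters $\theta$ of $T$ with $\theta^2\ne1$;
- two characters $R_\pm$, of degree $(q-1)/2$, attached to the character $\theta_0$ of order $2$.

By (4.2), all the induced representations have $c=\ell^a$.

Let $\eta$ run over the nontrivial characters of $T$ of $\ell$-power order. By [Bo], the characters $R_\pm$ and $R(\theta_0\eta)$ form an $\ell$-block. The reductions of $R_+$ and $R_-$ are irreducible and distinct, and each $R(\theta_0\eta)$ reduces to their sum. The $R(\eta)$ are the cuspidal characters of the principal block, and they all have the same irreducible reduction.

Put $\pi_1=\mathrm{ind}_K^GR_+$. Then $t(\pi_1)=1<\ell^a$. The projective cover of the reduction of $R_+$ is cuspidal, since the whole block is. Its compact induction is a cuspidal projective module with quotient $\mathbf r_\ell(\pi_1)$. So $\pi_1$ is $\ell$-supercuspidal, by Proposition 2.1.

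Put $\pi_2=\mathrm{ind}_K^GR(\eta)$. Its congruence class is closed and has $(\ell^a-1)/2$ elements. By Theorem 1.1, $\pi_2$ is not $\ell$-supercuspidal.

The $\ell$-singular classes of $\mathrm{SL}_2(\mathbf F_q)$ correspond to the pairs $\{g,g^{-1}\}$ of $\ell$-singular elements of $T$, and their centralizers have order $q+1$. On these classes $R_+=-\theta_0$ and $R(\eta)=-\eta-\eta^{-1}$. By (4.2),
$$\langle\pi_1,\pi_1\rangle_\ell=1-\tfrac12(1-\ell^{-a}),\qquad\langle\pi_2,\pi_2\rangle_\ell=1-(1-2\ell^{-a}).$$
Hence $w(\pi_1)=(\ell^a+1)/2$ and $w(\pi_2)=2$. In particular $t(\pi_2)w(\pi_2)=c(\pi_2)-1$, so Theorem 1.3 is sharp.

For $q=5$ and $\ell=3$ we have $\ell^a=3$, and both representations have $(t,c,w)=(1,3,2)$. ∎
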